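# A counting proof that topological full groups of minimal Cantor systems are amenable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof of the Juschenko–Monod theorem. A random word of length $n$ changes a half-orbit only inside a window of length proportional to $n$. The expected fraction $\delta_n$ of the window that is changed satisfies $\delta_{2n}\le\delta_n-\delta_n^2$, because two independent changes cancel where they overlap. The changed set is therefore sparse. There are few sparse sets, so Kesten's criterion applies.

## 1. Introduction

Let $T$ be a homeomorphism of the Cantor space $C$. It is *minimal* if the only closed invariant sets are $\varnothing$ and $C$. The *topological full group* $[[T]]$ consists of all homeomorphisms $g$ of $C$ of the form $g(y)=T^{k_g(y)}y$, where $k_g\colon C\to\mathbb Z$ is locally constant.

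**Theorem 1** (Juschenko–Monod [JM, Theorem A]). *If $T$ is minimal, then $[[T]]$ is amenable.*

This was conjectured by Grigorchuk and Medynets. Combined with work of Matui [Ma], it gave the first infinite, finitely generated, simple amenable groups.

### Previous proofs

Identifying a $T$-orbit with $\mathbb Z$ embeds $[[T]]$ in the group $W(\mathbb Z)$ of permutations $g$ of $\mathbb Z$ with $\sup_j|g(j)-j|<\infty$. Write $\mathbb N=\{0,1,2,\dots\}$, and let $\mathcal P_f(\mathbb Z)$ be the set of finite subsets of $\mathbb Z$. The proofs of Theorem 1 known to me all follow the plan of [JM]:

* **(a)** Show that the lamplighter group $\mathcal P_f(\mathbb Z)\rtimes W(\mathbb Z)$ preserves a mean on $\mathcal P_f(\mathbb Z)$. This property is now called *extensive amenability*.
* **(b)** Embed $[[T]]$ in the lamplighter group by $g\mapsto(g\mathbb N\triangle\mathbb N,\,g)$.
* **(c)** Show that the stabilisers of the resulting action are locally finite. For the half-line $\mathbb N$ this goes back to [Pu, GPS].
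* **(d)** Show that a group with an amenable action whose stabilisers are amenable is itself amenable.

The main difficulty is (a). In [JM] it takes several pages of estimates. Juschenko, Nekrashevych and de la Salle [JNS] derived it from recurrence: they take functions of small Dirichlet energy and build from them almost invariant product vectors in $\ell^2(\mathcal P_f(\mathbb Z))$. The shortest form of this computation that I know is Ozawa's, recorded in [JS, §2]. Juschenko, Matte Bon, Monod and de la Salle [JMMS, §4] gave a probabilistic derivation from recurrence, using inverted orbits. These are the simplest previous proofs I know. Matte Bon [MB] gave a different random-walk proof, but only for subshifts of low complexity.

### What is new

We prove Theorem 1 in full without (a) or (b). The proof uses no lamplighter group, recurrence, inverted orbit, test function or product vector. In their place stand the inequality
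$$\delta_{2n}\le\delta_n(1-\delta_n)$$
and the binomial theorem. To my knowledge this argument is new. Of the earlier plan we keep (c), for the single set $\mathbb N$, and we reprove it. Part (d) becomes one application of Cauchy–Schwarz. Section 3 shows that the same count also gives the other theorem of [JM], on invariant means for $W(\mathbb Z)$.

Two further ideas are borrowed. Deducing amenability from the sublinear escape of a random walk is a standard strategy; see for instance [BV]. The computation of an average Hamming distance in Step 3 is the one behind Plotkin's bound for codes [Pl].

### Kesten's criterion

We use the following classical test for amenability [Ke], and include its proof for completeness. Let a group $G$ act on a set $X$. For a finite set $S=S^{-1}\subseteq G$ containing $1$, let $M_S$ be the operator $\xi\mapsto\frac1{|S|}\sum_{s\in S}s\xi$ on the real Hilbert space $\ell^2(X)$. Clearly $\|M_S\|\le1$.

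**Criterion.** *If $\|M_S\|=1$ for every such $S$, then $X$ carries a $G$-invariant mean. For $X=G$, this says that $G$ is amenable.*

*Proof.* Every unit vector $\xi$ satisfies $\sum_{s,t\in S}\|s\xi-t\xi\|^2=2|S|^2(1-\|M_S\xi\|^2)$. So for each $\varepsilon>0$ some unit vector has $\|s\xi-\xi\|<\varepsilon$ for all $s\in S$. By Cauchy–Schwarz, the probability measure $\xi^2$ satisfies $\|s\xi^2-\xi^2\|_1<2\varepsilon$. Take a weak-$*$ cluster point of these measures as $S$ increases and $\varepsilon\to0$. ∎

## 2. Proof of Theorem 1

Put $G=[[T]]$ and fix $x\in C$. By minimality the orbit of $x$ is dense, hence infinite. Identifying $T^jx$ with $j$, we obtain a faithful action of $G$ on $\mathbb Z$, given by $g(j)=j+k_g(T^jx)$. Each $k_g$ is bounded, since $C$ is compact.

**Step 1. Finitely many elements of $G$ that preserve $\mathbb N$ generate a finite group.**

Let $F=F^{-1}$ be a finite set of such elements, let $K=\langle F\rangle$, and put
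$$U=\{y\in C:\ i+k_g(T^iy)\ge0\ \text{ for all } g\in F,\ i\ge0\}.$$
The conditions with large $i$ hold automatically, so $U$ is open. We have $T^tx\in U$ exactly when every $g\in F$ maps $t+\mathbb N$ into itself. Since $F=F^{-1}$, this means that $K$ preserves $t+\mathbb N$. In particular $x\in U$.

By minimality the sets $T^iU$, $i\in\mathbb Z$, cover $C$, and by compactness finitely many of them do. So for some $m$, any $m$ consecutive integers include a $t$ with $T^tx\in U$. These $t$ cut $\mathbb Z$ into $K$-invariant intervals of size at most $m$.

Each interval gives a homomorphism $K\to\operatorname{Sym}(m)$. Their kernels intersect trivially, because the action is faithful. Only finitely many distinct homomorphisms occur, because $K$ is finitely generated. Hence $K$ is finite.

**The random set.** Fix a finite set $S=S^{-1}\subseteq G$ containing $1$, and let $\rho$ be the norm of $M_S$ on $\ell^2(G)$. We must show that $\rho=1$.

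Choose an integer $c\ge1$ such that $|s(j)-j|\le c$ for all $s\in S$ and $j\in\mathbb Z$. Let $w_n$ be a product of $n$ independent uniformly random elements of $S$. Since $w_n$ moves each integer by at most $cn$,
$$D_n:=w_n\mathbb N\,\triangle\,\mathbb N\ \subseteq\ I_n:=\{-cn,\dots,cn-1\}.$$
Let $\delta_n=\mathbb E|D_n|/(2cn)\in[0,1]$ be the expected density of $D_n$ in $I_n$.

**Step 2. For every set $D$, we have $\mathbb P(D_n=D)\le\rho^n$.**

Let $g_1,\dots,g_r$ be the elements $g\in S^n$ with $g\mathbb N\triangle\mathbb N=D$. We may assume $r\ge1$. The elements $g_1^{-1}g_i$ preserve $\mathbb N$, so by Step 1 they generate a finite group $K$. Since $M_S^n\mathbf 1_K=\mathbb E\,\mathbf 1_{w_nK}$, Cauchy–Schwarz gives
$$\mathbb P(D_n=D)\le\mathbb P(w_n\in g_1K)=\frac{\langle M_S^n\mathbf 1_K,\mathbf 1_{g_1K}\rangle}{|K|}\le\rho^n .$$

**Step 3. We have $\delta_n\to0$ along the powers of $2$.**

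Let $(w_n',D_n')$ be an independent copy of $(w_n,D_n)$. Since $S=S^{-1}$, the element $w_n^{-1}w_n'$ has the same law as $w_{2n}$. Moreover,
$$|w_n^{-1}w_n'\mathbb N\,\triangle\,\mathbb N|=|w_n'\mathbb N\,\triangle\,w_n\mathbb N|=|D_n'\triangle D_n|.$$
The numbers $p_j=\mathbb P(j\in D_n)$, $j\in I_n$, have average $\delta_n$. By independence and the concavity of $p(1-p)$,
$$\delta_{2n}=\frac{\mathbb E|D_n'\triangle D_n|}{4cn}=\frac1{4cn}\sum_{j\in I_n}2p_j(1-p_j)\le\delta_n(1-\delta_n).$$
So $\delta_1,\delta_2,\delta_4,\dots$ is nonincreasing, and its limit $\delta$ satisfies $\delta\le\delta-\delta^2$. Thus $\delta=0$.

**Step 4. We have $\rho=1$.**

Let $0<q<1$. By Jensen's inequality, Step 2 and the binomial theorem,
$$q^{2cn\delta_n}\le\mathbb E\,q^{|D_n|}\le\rho^n\sum_{D\subseteq I_n}q^{|D|}=\rho^n(1+q)^{2cn}.$$
Take $n$-th roots and let $n\to\infty$ along the powers of $2$. Step 3 gives $1\le\rho\,(1+q)^{2c}$. Letting $q\to0$ gives $\rho=1$. By Kesten's criterion, $G$ is amenable. ∎

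## 3. The same count for piecewise translations

This section is not needed for Theorem 1. It shows that Steps 3 and 4 also prove the result on which the original proof was based.

**Theorem 2** ([JM, Theorem C]). *There is a $W(\mathbb Z)$-invariant mean on $\mathcal P_f(\mathbb Z)$ that gives full weight to the sets containing $0$.*

*Proof.* Let $\Gamma$ be the group of permutations of $\mathcal P_f(\mathbb Z)$ of the form $A\mapsto E\triangle gA$, with $E\in\mathcal P_f(\mathbb Z)$ and $g\in W(\mathbb Z)$. Let $S=S^{-1}\subseteq\Gamma$ be finite and contain $1$, and let $\rho$ be the norm of $M_S$ on $\ell^2(\mathcal P_f(\mathbb Z))$. Choose an integer $c\ge1$ such that every element of $S$ has $E\subseteq\{-c,\dots,c-1\}$ and $\sup_j|g(j)-j|\le c$.

Define $w_n$ and $I_n$ as before, and put $D_n=w_n(\varnothing)$. Steps 3 and 4 need only the following three facts:

* $D_n\subseteq I_n$, which follows by induction on the length of the word.
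* $|w_n^{-1}w_n'(\varnothing)|=|D_n'\triangle D_n|$, because $\Gamma$ preserves the distance $|A\triangle B|$.
* $\mathbb P(D_n=D)=\langle M_S^n\mathbf 1_{\{\varnothing\}},\mathbf 1_{\{D\}}\rangle\le\rho^n$.

Hence $\rho=1$, and Kesten's criterion gives a $\Gamma$-invariant mean $\mu$ on $\mathcal P_f(\mathbb Z)$. By invariance under $A\mapsto\{0\}\triangle A$, it gives weight $1/2$ to the sets not containing $0$.

We finish by taking unions, as in [JM]. For bounded $\varphi\colon\mathcal P_f(\mathbb Z)\to\mathbb R$, put
$$\mu_k(\varphi)=\int\!\cdots\!\int\varphi(A_1\cup\dots\cup A_k)\,d\mu(A_1)\cdots d\mu(A_k).$$
Applying the invariance of $\mu$ one variable at a time shows that the mean $\mu_k$ is $W(\mathbb Z)$-invariant. It gives weight $2^{-k}$ to the sets not containing $0$. Any weak-$*$ cluster point of $(\mu_k)$ is the required mean. ∎

**Remark.** Step 3 relies on the linear growth of the window, through $|I_{2n}|=2|I_n|$. The argument therefore does not replace [JNS] or [JMMS] for general recurrent actions, such as that of $W(\mathbb Z^2)$ on $\mathbb Z^2$.
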